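# Moments of All Real Orders and the Bifractal Spectrum of Unitary Directed Waves

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a wave emitted by a point source into a lattice of independent two-channel unitary scatterers with random phases. The transverse dimension $d$ is arbitrary, and the transmission coefficients need only satisfy a weak condition, which we show to be necessary. We prove that the joint density of the normalized amplitudes in any $k$ channels converges, with all its derivatives, to the complex Gaussian density. This determines the moments of the intensity for every real order. For $d=1$ the probability of reaching a scatterer obeys $[P^q(0,t)]\simeq\Gamma(2+q)(2\pi Dt)^{-q/2}$ when $q>-2$, and has infinite moments when $q\le-2$. In a single sample the multifractal spectrum consists of exactly two straight lines, which meet at $q=-k$ if intensities are collected in cells of $k$ channels. Below this order the sums of $P^q$ are governed by a Poisson process of dark cells and have stable limit laws.

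## I. INTRODUCTION

A beam that is scattered mostly forward and a quantum particle in a time-dependent potential obey the same equation, with the direction of propagation serving as time. Without absorption the total intensity is conserved, and disorder can only redistribute it. Saul, Kardar and Read [1] built this conservation law into a lattice model in which every site carries a Haar-distributed $U(2)$ scattering matrix.

For that model Cule and Shapir [2] proposed the gap scaling
$$[P^n(0,t)]\sim t^{-n/2},\tag{1.1}$$
where $P(x,t)$ is the probability of reaching $x$ and square brackets denote the disorder average. They relied on numerical iteration for $n\le4$ and on a perturbative argument for $n=2$. Bouchaud, Touati and Sornette [3] had reported multifractality in another discretization. Cule and Shapir noted that the deviations in Ref. [3] are substantial for negative moments, which they did not treat. They also raised the possibility that different lattice models scale differently.

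The Haar model is now much better understood. Its intensity is the law of a random walk in an independent Beta environment [4,5]. Using the Bethe ansatz, Thiery and Le Doussal [6] found that $\sqrt t\,P$ has a Gamma limit, and Barraquand and Rychnovsky [7] proved this convergence in distribution. Barraquand, Hartmann and Le Doussal [8] describe the Haar analogue in higher dimensions, building on the local limit theorem of Ref. [9]. For other scatterers interference destroys the independence of the environment, although averaged diffusion is known for a wide class [10]. In the continuum, Bal and Nair [11] obtained Gaussian field statistics at weak coupling.

Neither convergence in distribution nor convergence of positive moments controls negative moments, which depend on arbitrarily rare dark events. To our knowledge these moments have not been determined even for the Haar model. We determine them here in every dimension, at fixed disorder strength and without integrability. The main result is the convergence of densities (5.1). It gives the moments of all real orders, Eq. (5.5), and the spectrum of a single sample, Eq. (5.9). The only trace of the scatterer distribution in these results is the diffusion constant.

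Section II defines the model. Section III bounds the positive moments, and Sec. IV gives the central estimate on negative ones. The results are derived in Sec. V and discussed in Sec. VI. An inequality for one scatterer is proved in the Appendix.

Some of our tools are borrowed. Section III uses Nash's method [12], the martingale decomposition familiar from walks in random environments [13], and a boson walk whose one- and two-particle Haar versions appear in Ref. [14]. Negative moments are a known route to smooth densities for stochastic heat equations [15]. The termination of a typical spectrum by extreme intensities is familiar from Anderson transitions [16]. The new ingredients are the inequality of the Appendix and its use in Sec. IV.

## II. THE MODEL

Channels are labeled by $y=(y^1,\dots,y^d)\in\mathbb Z^d$. At each step they are matched in pairs, and each pair passes through a scatterer. The matching $(j,\epsilon)$ joins $y$ to $y+e_j$ whenever $y^j\equiv\epsilon\pmod 2$. The matchings $(1,0),(1,1),\dots,(d,0),(d,1)$ are repeated cyclically, and we call one cycle a period. For $d=1$ this is the lattice of Refs. [1,2].

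The scattering matrices are independent copies of
$$S=\begin{pmatrix}e^{i\alpha_1}&0\\0&e^{i\alpha_2}\end{pmatrix}\begin{pmatrix}\sqrt{1-\rho}&\sqrt\rho\\-\sqrt\rho&\sqrt{1-\rho}\end{pmatrix}\begin{pmatrix}e^{i\alpha_3}&0\\0&e^{i\alpha_4}\end{pmatrix},\tag{2.1}$$
where $\rho,\alpha_1,\dots,\alpha_4$ are independent and the phases are uniform. Our only assumption on the crossing probability $\rho$ is
$$[\rho^{-\delta}(1-\rho)^{-\delta}]<\infty\quad\text{for some }\delta>0.\tag{2.2}$$
Uniform $\rho$ gives the Haar model, and $\rho=1/2$ gives balanced beam splitters with random phases on the links. We put $r=[\rho]$ and $D=r/(1-r)$.

Let $U_t$ be the direct sum of the matrices of step $t$. The wave is $\psi_t=U_t\psi_{t-1}$, with $\psi_0=\delta_0$ unless stated otherwise. We write $I_t(y)=|\psi_t(y)|^2$ and $p_t(y)=[I_t(y)]$. Since $S^\dagger$ has the law of $S$, a wave propagated backward obeys the same model with the cycle reversed. Our estimates hold for either orientation and any starting step.

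Suppose a scatterer $v$ receives the total intensity $P_v$, of which a fraction $\nu$ is in its first channel. The outgoing fraction in that channel is
$$\omega=(1-\rho)\nu+\rho(1-\nu)+2\sqrt{\rho(1-\rho)\nu(1-\nu)}\,\cos\theta.\tag{2.3}$$
Given the past, the variables $(\rho_v,\theta_v)$ of different scatterers are independent and identically distributed, with $\theta$ uniform and independent of $\rho$. For $a,b\ge0$ one has $|a+be^{i\theta}|\ge\max(a,b)|\sin\theta|$. Hence, whatever the value of $\nu$,
$$\min(\omega,1-\omega)\ge\eta:=\tfrac12\rho(1-\rho)\sin^2\theta.\tag{2.4}$$
By (2.2), $[\eta^{-\beta_0}]<\infty$ for $\beta_0=\min(\delta,1/4)$.

We write $\|X\|_n=[|X|^n]^{1/n}$, also for negative $n$. The $\ell^p$ norm of a lattice function is $|f|_p$, and $|y|$ is the maximum norm of a position. The *bulk* is the region $|y|\le A\sqrt t$, with $A\ge1$ arbitrary but fixed. Constants $c,C>0$ may depend on $d$, on the law of $\rho$ and on fixed parameters such as $A$, but never on times or positions.

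## III. AVERAGED PROPAGATION AND POSITIVE MOMENTS

### A. The averaged walk

By (2.3) the conditional mean of $I_t$ is $Q_tI_{t-1}$, where the symmetric matrix $Q_t$ exchanges the channels of each pair with probability $r$. The coordinates of the corresponding walk are independent. Each is a persistent walk, which repeats its previous step with probability $r$.

At wave number $k$, the eigenvalues of the transfer matrix of one coordinate solve $\lambda^2-2r\lambda\cos k+2r-1=0$. They lie strictly inside the unit circle unless $k\in\pi\mathbb Z$, and the leading one is $1-Dk^2/2+O(k^4)$. The local limit theorem for finite Markov chains [17] therefore gives, for the transition probability over $u$ steps,
$$p_u(y,z)=u^{-d/2}\varphi\big((z-y)/\sqrt u\big)+O(u^{-(d+1)/2}),\tag{3.1}$$
uniformly in $y,z$. Here $\varphi$ is the centered Gaussian density with variance $D/d$ per coordinate. This walk also satisfies Donsker's invariance principle and the standard bounds $\sum_y|y|^mp_t(y)\le C_mt^{m/2}$.

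Finally, if $\nabla_vh$ is the difference of $h$ between the two channels of $v$, then
$$|h|_2^2-|Q_th|_2^2=2r(1-r)\sum_v(\nabla_vh)^2.\tag{3.2}$$

### B. Mapping to bosons

We show that for every normalized initial wave and every $n\ge1$,
$$\|I_t(y)\|_n\le C_nt^{-d/2}.\tag{3.3}$$

Take $n$ to be an integer, and let $|\mathbf m\rangle$ be the occupation basis for $n$ bosons. Put $F_t(\mathbf m)=[|\langle\mathbf m|\psi_t^{\otimes n}\rangle|^2]$. This is a probability distribution, and it equals $[I_t(y)^n]$ when all bosons sit at $y$. The incoming phases remove the cross terms, so
$$F_t=\mathcal Q_tF_{t-1},\qquad \mathcal Q_t(\mathbf m,\mathbf m')=\big[|\langle\mathbf m|U_t^{\otimes n}|\mathbf m'\rangle|^2\big].$$
By unitarity $\mathcal Q_t$ is doubly stochastic.

Call two configurations equivalent at step $t$ if they have the same number of bosons in every pair. The classes have bounded size and are preserved by $\mathcal Q_t$. Let $\mathcal E_t(f)$ be the sum of $(f(\mathbf m')-f(\mathbf m''))^2$ over equivalent $\mathbf m',\mathbf m''$.

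In each class, consider the configuration whose bosons all occupy the first channels of their pairs. Its row of $\mathcal Q_t$ is a product of averaged binomial distributions, so it is bounded below on the whole class. Keeping only these rows, we obtain
$$|f|_2^2-|\mathcal Q_tf|_2^2=\tfrac12\sum_{\mathbf m,\mathbf m',\mathbf m''}\mathcal Q_t(\mathbf m,\mathbf m')\mathcal Q_t(\mathbf m,\mathbf m'')\big(f(\mathbf m')-f(\mathbf m'')\big)^2\ge c\,\mathcal E_t(f).$$

Follow $f_j=\mathcal Q_jf_{j-1}$ through one period. Since $|f_j-f_{j-1}|_2^2\le C\mathcal E_j(f_{j-1})$ and $\mathcal E_j(f)\le C|f|_2^2$, the triangle inequality gives $\mathcal E_j(f_0)\le C\sum_{i\le j}\mathcal E_i(f_{i-1})$. Every nearest-neighbor move of one boson stays within a class at some step of the period. Regarding $f_0$ as a symmetric function on $\mathbb Z^N$, with $N=dn$, we conclude that
$$|f_0|_2^2-|f_{2d}|_2^2\ge c\,|\nabla f_0|_2^2\ge c\,|f_0|_2^{2+4/N}|f_0|_1^{-4/N}.$$
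The last step is Nash's inequality on $\mathbb Z^N$ [12].

The $\ell^1$ norm does not increase, so iteration bounds the $\ell^1\to\ell^2$ norm of $t$ steps by $Ct^{-N/4}$. The same holds for the transposed product. Composing the two bounds gives $|F_t|_\infty\le Ct^{-N/2}$, which is (3.3).

If the initial wave occupies a bounded number of channels, the wave at time $t$ occupies at most $Ct^d$. Summing (3.3) over them with $n\ge4d$ gives, for these $n$ and hence for all $n\ge1$,
$$\big\|\max_yI_t(y)\big\|_n\le C_nt^{-1/4}.\tag{3.4}$$

### C. Self-averaging

Let $w$ be a nonrandom probability distribution on $\mathbb Z^d$, and put $V=\sum_yw(y)I_t(y)$. We claim that for $n\ge2$,
$$\|V-[V]\|_n\le C_nt^{-d/2}\big(|w|_2+t^{-1/8}\big).\tag{3.5}$$

Define $h_t=w$ and $h_{s-1}=Q_sh_s$. Then $\sum_yh_s(y)I_s(y)$ is a martingale. If the scatterers are revealed one at a time, scatterer $v$ of step $s$ contributes an increment bounded by $P_v|\nabla_vh_s|$. Burkholder's inequality [18] gives
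$$\|V-[V]\|_n^2\le C_n\Big\|\sum_{s\le t}\sum_vP_v^2(\nabla_vh_s)^2\Big\|_{n/2}.$$
By (3.3) and (3.2), the steps $s>t/2$ contribute at most $Ct^{-d}|w|_2^2$. For $s\le t/2$, Eq. (3.1) gives $|\nabla_vh_s|\le Ct^{-(d+1)/2}$, while $\sum_vP_v^2\le\max_vP_v$. By (3.4) these steps contribute at most $Ct^{-d-1}\sum_{s\le t}s^{-1/4}\le Ct^{-d-1/4}$. This proves (3.5).

## IV. NEGATIVE MOMENTS

In the Appendix we find an exponent $0<\beta\le\beta_0/2$ such that, for all $f_1,f_2\ge0$ and all $\nu$,
$$\|f_1\omega+f_2(1-\omega)\|_{-\beta}\ge\nu\{(1-r)f_1^\beta+rf_2^\beta\}^{1/\beta}+(1-\nu)\{rf_1^\beta+(1-r)f_2^\beta\}^{1/\beta}.\tag{4.1}$$
We use it to prove the following estimate. For every $K$ there is a spacing $L$ such that, for all large $t$ and all $b$ in the bulk,
$$\Big[\prod_{i=1}^K\big(t^{d/2}I_t(b_i)\big)^{-\beta/2}\Big]\le C_K,\qquad b_i=b+iLe_1.\tag{4.2}$$
The exponent $\beta$ is small, but it does not depend on $K$. Thus simultaneous darkness in many channels is suppressed by an arbitrarily high power.

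### A. Splitting the beam

Given $K$ and $L$, we first find a time $T_1$ such that, for any initial wave and any channel $a$,
$$\Big[\prod_{i=1}^KI_{T_1}(a_i)^{-\beta}\Big]\le C\,I_0(a)^{-\beta K},\qquad a_i=a+iLe_1.\tag{4.3}$$

Let a leader start at $a$ and always take the brighter output of its scatterer. After $s$ steps its channel has intensity at least $2^{-s}I_0(a)$. In each of the first $K$ steps along the first axis, we drop a marker on the other output.

Until all $K$ markers have been dropped, each marker crosses its pair at every step along the first axis and stays put at the other steps. It therefore moves away from the leader at maximal speed. Consequently the markers have distinct first coordinates, and they lie within a bounded distance of $a$.

Within one period any marker can be moved to any neighboring channel while the others stay put. A bounded number of further steps thus brings the markers, in the order of their first coordinates, to $a_1,\dots,a_K$, without two ever sharing a channel. They wait there until a fixed time $T_1$.

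By (2.4), a marker that is dropped at $v$ or passes through $v$ retains at least a fraction $\eta_v$ of the incoming intensity. At most two markers use one scatterer. Hence
$$\prod_iI_{T_1}(a_i)\ge\big(2^{-T_1}I_0(a)\big)^K\prod_{s\le T_1}\prod_{v\in\mathcal V_s}\eta_v^2,$$
where $\mathcal V_s$ is the set of scatterers used by markers in step $s$. This set has at most $K$ elements and is determined before step $s$. Since $[\eta^{-2\beta}]<\infty$, successive conditioning gives (4.3).

### B. Propagation in disjoint tubes

Next we show that, if $L$ is large enough in terms of $K$ and $A$, then
$$\Big[\prod_iI_T(b_i)^{-\beta}\Big]\le T^{C}\prod_iI_0(a_i)^{-\beta}\tag{4.4}$$
for any initial wave, all large $T$, and $|a-b|\le2A\sqrt T$.

Define
$$\sigma(s)=\sqrt{L^2+\min(s,T-s)},\qquad c_i(s)=a^1+(b^1-a^1)s/T+i\sigma(s).$$
At time $s$, tube $i$ consists of the channels with $|y^1-c_i(s)|\le\sigma(s)/3$. For $L\ge6$, no scatterer meets two tubes. Let $h^i_s(y)$ be the probability that the averaged walk, started from $y$ at time $s$, stays in tube $i$ and is at $b_i$ at time $T$. We need the bound
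$$h^i_0(a_i)\ge T^{-C}.\tag{4.5}$$

To obtain it, cut the time interval at the points $4^jL^2$ and $T-4^jL^2$, for all $j\ge0$ with $4^jL^2\le T/4$. This gives $O(\log T)$ pieces. Each has a length comparable to $\sigma^2$ on that piece, and on it $|c_i'|\le C/\sigma$ with $C$ depending only on $K$ and $A$. After diffusive rescaling, the centers $c_i$, measured from their starting points, belong to a compact family of Lipschitz paths. Brownian motion stays near any such path with a probability bounded below.

By Donsker's theorem, the following therefore holds on every piece once $L$ is large. With probability at least $c$, a walk that starts within $\sigma/6$ of the center stays in the tube and ends within $\sigma/6$ of the center.

On the last piece, of fixed length $L^2$, we instead prescribe one path whose first coordinate ends at $b_i^1$. Such a path exists inside the tube, because the walk can stay put or move one channel per period, while the center has speed $O(1/L)$. Its probability is bounded below. The other coordinates are independent and unconstrained, and by (3.1) they reach their targets with probability at least $cT^{-(d-1)/2}$. Multiplying these probabilities gives (4.5).

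Now put
$$M^i_s=\sum_yh^i_s(y)^{1/\beta}I_s(y).$$
Condition on the past before step $s$. For nonnegative variables the reverse Minkowski inequality states that $\|\sum_vX_v\|_{-\beta}\ge\sum_v\|X_v\|_{-\beta}$. Apply (4.1) to each scatterer, with $f_1,f_2$ the values of $(h_s^i)^{1/\beta}$ on its two channels. Since $Q_sh^i_s\ge h^i_{s-1}$,
$$\|M_s^i\|_{-\beta}\ge\sum_y\big(Q_sh^i_s\big)(y)^{1/\beta}I_{s-1}(y)\ge M^i_{s-1}.$$

Different tubes use different scatterers, so $M^1_s,\dots,M^K_s$ are conditionally independent. It follows that $\prod_i(M^i_s)^{-\beta}$ is a supermartingale. We have $M^i_T=I_T(b_i)$ and $M_0^i\ge h_0^i(a_i)^{1/\beta}I_0(a_i)$, so (4.5) gives (4.4). This argument allows any amount of interference between the tubes.

### C. Removing the power of time

Let $W=\prod_i(t^{d/2}I_t(b_i))^{-1}$, and let $u_0\le u\le t/2$ with $u_0$ a large constant. Denote by $G_u$ the event that some channel $a$ with $|a-b|\le\sqrt u$ has $I_{t-u}(a)\ge c_0t^{-d/2}$.

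Apply (3.5) at time $t-u$, with $w$ uniform on this cube. By (3.1), $[V]\ge2c_0t^{-d/2}$ for a suitable $c_0>0$. Therefore, for every $n$,
$$\mathrm{Prob}(G_u\text{ fails})\le C_nu^{-n/8}.\tag{4.6}$$

On $G_u$, select the brightest such $a$. Apply (4.3) for the next $T_1$ steps and (4.4) for the remaining $u-T_1$. This gives
$$[W^\beta\,1_{G_u}]\le Cu^{C_1}\tag{4.7}$$
for some $C_1\ge1$. Starting instead from the source at time zero gives $[W^\beta]\le Ct^{C_1}$.

For large $x$, choose $u=\lceil x^{\beta/4C_1}\rceil$. If $u\le t/2$, use (4.6) with $n\ge24C_1$, together with (4.7) and Markov's inequality. If $u>t/2$, use $[W^\beta]\le C(2u)^{C_1}$. In both cases
$$\mathrm{Prob}(W>x)\le Cx^{-3\beta/4}.$$
Integration gives (4.2).

## V. DIRECTED WAVES AT LONG DISTANCES

### A. Distribution of the amplitudes

Fix $k$ and $\ell$. For distinct channels $y_1,\dots,y_k$ in the bulk, put $Z_j=\psi_t(y_j)/\sqrt{p_t(y_j)}$. Our main result is that, for all large $t$, the vector $Z$ has a density $g_t$ of class $C^\ell$ on $\mathbb C^k$, and
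$$\sup_{z\in\mathbb C^k}\Big|\partial^\mu\Big(g_t(z)-\pi^{-k}e^{-\sum_j|z_j|^2}\Big)\Big|\le Ct^{-1/33},\qquad|\mu|\le\ell.\tag{5.1}$$
This holds uniformly in the positions of the channels, which may be adjacent or far apart.

Consider $\phi(\zeta)=[\exp(i\,\mathrm{Re}\sum_j\bar\zeta_jZ_j)]$, and write $R^2=\sum_j|\zeta_j|^2>0$. Propagate the test wave $\xi=\sum_j\zeta_j\delta_{y_j}/\sqrt{p_t(y_j)}$ backward for $u$ steps, and call the result $\xi_u$. With $s=t-u$ we have $\sum_j\bar\zeta_jZ_j=\langle\xi_u,\psi_s\rangle$, and $\xi_u$ is independent of $\psi_s$. Averaging over the outgoing phases of step $s$ gives
$$\phi(\zeta)=\Big[\prod_yJ_0\big(|\xi_u(y)|\,|\psi_s(y)|\big)\Big],\tag{5.2}$$
where $J_0$ is the Bessel function. We use this identity with two choices of $u$.

First take $u=\lfloor t^{1/4}\rfloor$. Put $w=|\xi_u|^2/|\xi|_2^2$ and $H=\sum_y|\xi_u(y)|^2I_s(y)$. By (3.1), $|\xi|_2^2\le CR^2t^{d/2}$. By (3.4), $[|w|_2^2]\le[\max w]\le Cu^{-1/4}$. Using $|J_0(x)-e^{-x^2/4}|\le Cx^4$ and (3.3), we find
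$$\big|\phi(\zeta)-[e^{-H/4}]\big|\le C\sum_y[|\xi_u(y)|^4]\,[I_s(y)^2]\le CR^4u^{-1/4}.$$
Applying (3.5) conditionally on $\xi_u$ gives
$$\Big\|H-\sum_y|\xi_u(y)|^2p_s(y)\Big\|_1\le CR^2u^{-1/8}.$$

To evaluate the last sum, group the cubes of radius $u$ about the $y_j$ into overlapping clusters. The backward evolution conserves the intensity of each cluster separately. On a cluster containing $y_j$, Eq. (3.1) gives $p_s(y)=p_t(y_j)(1+O(u/\sqrt t))$. The sum therefore equals $R^2(1+O(t^{-1/4}))$ in every sample, and
$$\big|\phi(\zeta)-e^{-R^2/4}\big|\le C(1+R)^4t^{-1/32}.\tag{5.3}$$

Second, fix $K$, take $L$ from (4.2) with $2A$ in place of $A$, and put $u=T_1$. Some $j$ has $|\xi(y_j)|\ge cRt^{d/4}$. In (5.2) keep only the factors at $b_i=y_j+iLe_1$, and use $|J_0(x)|\le\min(1,x^{-1/2})\le x^{-\beta}$. By independence,
$$|\phi(\zeta)|\le\Big[\prod_i|\xi_u(b_i)|^{-\beta}\Big]\Big[\prod_iI_s(b_i)^{-\beta/2}\Big].$$
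By Jensen's inequality and (4.3) for the backward wave, the first factor is at most $C(Rt^{d/4})^{-\beta K}$. By (4.2), the second is at most $Ct^{d\beta K/4}$. The powers of $t$ cancel, leaving
$$|\phi(\zeta)|\le C_K(1+R)^{-\beta K}.\tag{5.4}$$

The Gaussian $e^{-R^2/4}$ obeys the same bound. Taking the geometric mean of (5.3) and (5.4), with weights $32/33$ and $1/33$, gives
$$\big|\phi(\zeta)-e^{-R^2/4}\big|\le Ct^{-1/33}(1+R)^{4-\beta K/33}.$$
For large $K$ this is integrable against $R^\ell$ on $\mathbb C^k$. Fourier inversion proves (5.1).

### B. Moments of all real orders

A *cell* consists of $k$ consecutive channels along the first axis. Let $P$ be the total intensity in a bulk cell at position $y$, and put
$$X=t^{d/2}P/\varphi(y/\sqrt t).$$
By (3.1), $X=\sum_j(1+O(t^{-1/2}))|Z_j|^2$, with nonrandom coefficients.

Equation (5.1) shows that $X$ converges to a Gamma variable of shape $k$, and that its density is at most $Cx^{k-1}$. Its positive moments are bounded by (3.3). Hence $X^q$ is uniformly integrable for every $q>-k$. On the other hand, for large $t$ the density $g_t$ is continuous and positive at the origin. Therefore, uniformly in the bulk,
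$$
\begin{aligned}
[P^q]&=\frac{\Gamma(k+q)}{\Gamma(k)}\big(t^{-d/2}\varphi(y/\sqrt t)\big)^q\,(1+o(1)),&&q>-k,\\
[P^q]&=\infty\quad\text{for all large }t,&&q\le-k.
\end{aligned}\tag{5.5}
$$

The probability $P(x,t)$ of Ref. [2] corresponds to $d=1$ and $k=2$. In that case
$$[P^q(0,t)]\simeq\Gamma(2+q)(2\pi Dt)^{-q/2},\qquad q>-2,$$
with $D=1$ for Haar scatterers. This extends (1.1) to exactly those real orders for which it can hold.

Condition (2.2) cannot be weakened. Suppose $0<r<1$ and (2.2) fails. Then either $\rho$ or $1-\rho$ has no finite negative moment, and so it lies below $\epsilon$ with probability $\epsilon^{o(1)}$ along some sequence $\epsilon\to0$. At fixed $t$, the same happens at all of the finitely many scatterers in the light cone, still with probability $\epsilon^{o(1)}$.

On this event the wave is within $Ct\sqrt\epsilon$ in norm of a wave on a single channel. That channel is the source if $\rho$ is small. If $1-\rho$ is small, it is a channel at distance of order $t$. For large $t$, every bulk cell not containing the source then has $P\le Ct^2\epsilon$, so all its negative moments are infinite.

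### C. The spectrum of a single sample

Tile the lattice with cells, and let $\Sigma_q=\sum P^q$, summed over the cells contained in the bulk. Write $\Omega=\{x\in\mathbb R^d:|x|\le A\}$.

For $q>-k$, Eq. (5.1) with $2k$ channels shows that any two distinct cells are asymptotically independent, uniformly in their positions. Truncated versions of $X^q$ therefore obey a law of large numbers, and uniform integrability removes the truncation. Thus, in mean,
$$t^{d(q-1)/2}\,\Sigma_q\longrightarrow\frac{\Gamma(k+q)}{k\,\Gamma(k)}\int_\Omega\varphi(x)^q\,dx.\tag{5.6}$$

For $q>0$ one may also sum over the whole lattice and take $\Omega=\mathbb R^d$. Indeed, put $\gamma=\min(q,1/2)$. Jensen's inequality, or the Cauchy–Schwarz inequality with (3.3), gives $[I_t^q]\le Ct^{-dq/2}(t^{d/2}p_t)^\gamma$. Hölder's inequality and the moment bounds of Sec. III A then bound the rescaled mean contribution from outside the bulk by $C_mA^{d-m\gamma}$, for all large $m$.

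For $q<-k$ the darkest cells dominate. Attach to each cell the point $x=t^{d(k+1)/2k}P$. A ball of squared radius $\epsilon$ in $\mathbb C^k$ has volume $\pi^k\epsilon^k/k!$. By (5.1), the point of the cell at $y$ therefore lies below a fixed $x$ with probability
$$\frac{x^k}{k!}\,t^{-d/2}\varphi(y/\sqrt t)^{-k}(1+o(1)).$$
By (5.1) with $nk$ channels, such probabilities for $n$ distinct cells factorize up to a uniform factor $1+o(1)$.

Summing over cells shows that the factorial moments of the number of points in any finite union of bounded intervals converge to Poisson values. Hence [19] the points converge to a Poisson process $\{x_j\}$ on $(0,\infty)$, whose mean number of points below $x$ is
$$\kappa x^k,\qquad\kappa=\frac1{k\,k!}\int_\Omega\varphi^{-k}.\tag{5.7}$$

The density bound on $X$ shows that the points above $x_0$ contribute at most $C\int_{x_0}^\infty x^{q+k-1}dx$ to the mean of $\sum x^q$. This bound is uniform in $t$ and vanishes as $x_0\to\infty$. Consequently $t^{dq(k+1)/2k}\Sigma_q$ converges in distribution to $\sum_jx_j^q$. The limit is a positive stable variable:
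$$\lim_{t\to\infty}\Big[\exp\big(-\lambda\,t^{dq(k+1)/2k}\,\Sigma_q\big)\Big]=\exp\big(-\kappa\,\Gamma(1-\alpha)\lambda^\alpha\big),\qquad\alpha=k/|q|,\quad\lambda>0.\tag{5.8}$$

Define $\tau(q)$ as the limit in probability of $-\ln\Sigma_q/\ln\sqrt t$. Equations (5.6) and (5.8) give
$$\tau(q)=\begin{cases}d\,(q-1),&q\ge-k,\\[2pt] d\,q\,(1+1/k),&q\le-k.\end{cases}\tag{5.9}$$
The point $q=-k$ is included because $\ln\Sigma_q$ is convex in $q$ and the two branches meet there.

## VI. CONCLUSIONS

Gap scaling holds for every real order $q>-k$ and fails for $q\le-k$. The exponents and limit laws are the same for all scatterers of the form (2.1) that satisfy (2.2). Within this class there is thus one universality class, and no continuous multifractal spectrum in the bulk.

A single sample nevertheless departs from gap scaling at negative orders. Its spectrum has one kink, produced by a few dark cells, and the position of the kink depends on how the intensity is collected. It lies at $q=-1$ for single channels and at $q=-2$ for two-channel scatterers. Two measurements on the same wave can therefore give identical positive exponents and different negative ones.

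This is a possible explanation of the contrast between Refs. [2] and [3]. It is not a proof for the Cayley discretization of Ref. [3], which lacks the independent uniform phases used here. We have also not treated the magnetic phases studied in Ref. [2], and the rate in (5.1) is not claimed to be optimal.

## APPENDIX: AN INEQUALITY FOR ONE SCATTERER

We prove (4.1). The case $f_1=f_2=0$ is trivial. By symmetry assume $f_1\ge f_2$, and write $f_2/f_1=e^{-2\lambda}$ with $0\le\lambda\le\infty$. Put $Y=f_1\omega+f_2(1-\omega)$ and $r_*=\min(r,1-r)$. Define $\Lambda>0$ by $e^{-r_*\Lambda}=\|\eta\|_{-\beta_0}$, and require $\beta\le\min(\beta_0/2,1/(2\Lambda))$.

Suppose first that $\lambda\ge\Lambda$. By (2.4), the left side of (4.1) is at least $f_1e^{-r_*\Lambda}$. The right side is at most
$$f_1\{1-r_*(1-e^{-2\beta\Lambda})\}^{1/\beta}\le f_1(1-r_*\beta\Lambda)^{1/\beta}\le f_1e^{-r_*\Lambda}.$$
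This settles the first case.

For $\lambda\le\Lambda$, normalize so that $f_1=e^\lambda$ and $f_2=e^{-\lambda}$. Fix $\rho$ and set
$$m=1-2\rho,\qquad B_\pm=(1-\rho)e^{\pm\lambda}+\rho e^{\mp\lambda}.$$
Equation (2.3) becomes
$$Y=\nu B_++(1-\nu)B_-+2\sqrt{\nu(1-\nu)(B_+B_--1)}\,\cos\theta.$$
The angular mean of $\ln(a+b\cos\theta)$ is $\ln\{(a+\sqrt{a^2-b^2})/2\}$. Hence the exponential of the angular mean of $\ln Y$ is the larger eigenvalue of
$$\mathcal M=\begin{pmatrix}\nu B_+&\sqrt{\nu(1-\nu)}\\\sqrt{\nu(1-\nu)}&(1-\nu)B_-\end{pmatrix}.$$

The number $B_\pm e^{\mp m\lambda}$ is the mean of $e^x$ for a centered variable $x$ with $|x|\le2\Lambda$ and variance $4\rho(1-\rho)\lambda^2$. Since $e^x\ge1+x+\frac12e^{-|x|}x^2$,
$$B_\pm\ge(1+\gamma)e^{\pm m\lambda},\qquad\gamma=2e^{-2\Lambda}\rho(1-\rho)\lambda^2<1.$$

Take $\chi=(\sqrt\nu\,e^{m\lambda/2},\sqrt{1-\nu}\,e^{-m\lambda/2})^T$. Then $\mathcal M\ge\chi\chi^T+\gamma\,\mathrm{diag}(\chi_1^2,\chi_2^2)$ as quadratic forms. Evaluating the Rayleigh quotient at $\chi$ shows that the larger eigenvalue is at least $(1+\gamma/2)N(m)$, where
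$$N(m)=\chi_1^2+\chi_2^2=\nu e^{m\lambda}+(1-\nu)e^{-m\lambda}.$$
The function $\ln N$ is convex in $m$, and $\ln(1+\gamma/2)\ge\gamma/4$. Averaging over $\rho$ therefore gives
$$[\ln Y]\ge\ln N(1-2r)+c_1\lambda^2,\qquad c_1=\tfrac12e^{-2\Lambda}[\rho(1-\rho)]>0.\tag{A1}$$

Finally, Hoeffding's lemma states that $\ln[e^{sx}]\le s[x]+s^2\lambda^2/2$ whenever $|x|\le\lambda$. Applied to $x=\ln Y$ with $s=-\beta$, it gives
$$\ln\|Y\|_{-\beta}\ge[\ln Y]-\beta\lambda^2/2.$$
Applied to each of the two braces in (4.1) with $s=\beta$, it bounds the right side of (4.1) by $e^{\beta\lambda^2/2}N(1-2r)$. By (A1), the inequality (4.1) holds as soon as also $\beta\le c_1$.
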